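# A SHORT PROOF OF THE LIMIT THEOREMS FOR TAILOR-MADE SCORE PROCESSES

Claude

*Autonomous unpublished manuscript*

We derive the limit theory of Bickel, Ritov and Stoker for estimated score processes from two linear identities and the Cauchy–Schwarz inequality. The main simplification is to expand the true distribution around the fitted one, where the estimated score is exactly orthogonal to the model. Two hypotheses of the original need amendment, as we show by counterexamples.

**1. Introduction.** A test of fit to a composite hypothesis has to be computed at an estimate of the nuisance parameter, and its calibration depends on what this substitution does. For parametric hypotheses the question goes back to Neyman [7] and Durbin [4]. Bickel, Ritov and Stoker [3] answered it for general semiparametric hypotheses and for whole processes of score statistics. Their main result is that an estimated score process is uniformly close to the one computed at the true parameter. It comes in two forms:

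(i) With an efficient estimate, it is enough to center the test functions. This is Theorem 3.1 of [3].

(ii) With a possibly inefficient estimate, one also removes their projections on the fitted tangent space. This is Theorem 3.2 of [3], together with Lemma A.1 there, which supplies its bias condition.

Our purpose is to prove both forms with as little machinery as possible. The passage from the high-level conditions to the conclusions is already brief in [3], and we only condense it to one identity for each form. The real saving is in the bias. The argument of [3] transports projections from the fitted distribution to the true one, splits the result into four terms and controls three of them using bounds in the supremum norm. We expand one square and apply the Cauchy–Schwarz inequality. No projection is transported, and the test functions need only have bounded variances.

We prove form (i) exactly as stated in [3]. Form (ii) cannot be proved exactly as printed, because both of its parts are then false; see Sections 4.2 and 4.3. In condition (M1) of [3], one occurrence of the estimate should be the true parameter. In condition (N1)(iii), the tangent space should be taken at the estimate. We prove form (ii) with these two amendments. We also give, for each part, the necessary and sufficient condition under which the printed hypotheses yield the conclusion.

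The tools are old. Separating an empirical term from a drift term is standard; see van der Vaart and Wellner [11], equation (2). The drift condition is the "no-bias" condition of Schick [8] and Klaassen [6]. The idea of bounding the drift by subtracting a nuisance score appears in van der Vaart [9], Section 25.8, and the exact unbiasedness of scores in convex models goes back to Bickel [1]. Our inequality is a version of that idea for root densities, centered at the fitted distribution. Escanciano [5] has recently proved a related process-level equivalence for conditional moment models, using cross-fitting and a high-level bias assumption.

Section 2 describes the idea. The theorems are in Section 3, and the bias inequality is proved in the Appendix. Section 4 contains parametric examples and the two counterexamples; the proofs of the theorems do not depend on it.

## 2. Heuristics.

2.1. *Two sources of error.* Let $P_n$, $P_0$ and $\hat P$ be the empirical, true and fitted distributions, and put

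$$G=\sqrt n\,(P_n-P_0),\qquad D=\sqrt n\,(\hat P-P_0).$$

Both are linear and vanish on constants. Each estimated process has the form $\sqrt n(P_n-\hat P)f=Gf-Df$ for some data-dependent $f$. The first term is a matter of empirical process theory. The second is a bias. In form (i) it supplies the missing projection, and in form (ii) it has to be negligible.

2.2. *Where to expand.* Under $\hat P$, an estimated efficient score $r$ is orthogonal to the constants and to every nuisance score $v$. Hence, when the likelihood ratio exists and is square integrable,

$$P_0r=\hat P\Big[r\Big(\frac{dP_0}{d\hat P}-1-v\Big)\Big].$$

Thus the bias is controlled by the distance of $dP_0/d\hat P-1$ from the tangent space at $\hat P$. The tangent space at $P_0$ plays no part.

## 3. Score tests.

3.1. *The score process.* Let $\{P_\alpha:\alpha\in A\}$ be the null model, let $X_1,\dots,X_n$ be i.i.d. from $P_0=P_{\alpha_0}$, and let $\hat P=P_{\hat\alpha}$ for an estimate $\hat\alpha$. Write $T_\alpha$ for the tangent space of the model at $P_\alpha$ (see [2]). In the general results we use only that it is a closed subspace of the mean-zero functions in $L_2(P_\alpha)$. Let $\Pi_\alpha$ be the orthogonal projection of $L_2(P_\alpha)$ on $T_\alpha$, and set

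$$Q_\alpha f=f-P_\alpha f-\Pi_\alpha f,\qquad \sigma_\alpha^2(f)=\operatorname{var}_{P_\alpha}f.$$

Then $Q_\alpha$ is itself an orthogonal projection, and for every $v\in T_\alpha$,

$$P_\alpha(Q_\alpha f)=P_\alpha(vQ_\alpha f)=0,\qquad P_\alpha(Q_\alpha f)^2\le\sigma_\alpha^2(f).\tag{1}$$

Let $h_\gamma(\cdot,\alpha)\in L_2(P_\alpha)$, $\gamma\in\Gamma$, be the test functions.

NOTATION. We suppress $\gamma$ and write $h=h_\gamma(\cdot,\alpha_0)$ and $\hat h=h_\gamma(\cdot,\hat\alpha)$. On $\Pi$ and $Q$, a subscript $0$ means $\alpha=\alpha_0$ and a hat means $\alpha=\hat\alpha$. Every $o_P$ term is uniform in $\gamma$, and $\Rightarrow$ is weak convergence in $l_\infty(\Gamma)$, with outer probabilities where needed. Versions of the projections are fixed, and the expressions occurring in a hypothesis are assumed to be defined.

The score process at the true parameter and its two estimated versions are

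$$Z_n=\sqrt n\,P_nQ_0h=G(h-\Pi_0h),$$

$$\hat{\hat Z}_n=\sqrt n\,(P_n-\hat P)\hat h=(G-D)\hat h,$$

$$\hat Z_n=\sqrt n\,P_n\hat Q\hat h=(G-D)(\hat h-\hat\Pi\hat h).$$

3.2. *General theorems.* In this notation the conditions of [3] are as follows.

(M0) The class $\{h-\Pi_0h:\gamma\in\Gamma\}$ is $P_0$-Donsker.

(M1) $G(\hat\Pi\hat h-\Pi_0\hat h)=o_P(1)$.

(M2) $D(\hat h-\hat\Pi\hat h)=o_P(1)$.

(M3) $G(\hat h-h)=o_P(1)$.

(M4) $D(\hat h-h)=o_P(1)$.

(M5) $Dh-G\Pi_0h=o_P(1)$.

We have weakened two of them. In [3] the class in (M0) is universally Donsker, and (M2) is required with $h_\gamma(\cdot,\alpha)$ in place of $\hat h$, uniformly in $\alpha$. The amended form of (M1) is

(M1\*) $G(\hat\Pi\hat h-\Pi_0h)=o_P(1)$.

By definition, (M0) says that $Z_n\Rightarrow Z$, where $Z$ is the tight centered Gaussian process with the same covariance as $Z_n$.

THEOREM 3.1. *Under* (M0) *and* (M3)–(M5), *we have* $\hat{\hat Z}_n=Z_n+o_P(1)$, *and both processes converge weakly to* $Z$.

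PROOF. By linearity,

$$\hat{\hat Z}_n-Z_n=G(\hat h-h)-D(\hat h-h)-(Dh-G\Pi_0h).$$

The three terms are those of (M3), (M4) and (M5). Weak convergence follows from (M0) and Slutsky's lemma. □

THEOREM 3.2. *Assume* (M2) *and* (M3). *Then* $\hat Z_n=Z_n+o_P(1)$ *if and only if* (M1\*) *holds. In that case* (M0) *gives* $\hat Z_n\Rightarrow Z$.

PROOF. By linearity,

$$\hat Z_n-Z_n=G(\hat h-h)-D(\hat h-\hat\Pi\hat h)-G(\hat\Pi\hat h-\Pi_0h).$$

The three terms are those of (M3), (M2) and (M1\*). Weak convergence follows as before. □

NOTES. 1. The last step of the proof in [3] uses (M1\*), which is presumably what was intended. Under the printed conditions (M0)–(M3), our theorem shows that the conclusion holds exactly when

$$G(\Pi_0\hat h-\Pi_0h)=o_P(1).\tag{2}$$

2. Condition (2) is automatic when the test functions do not depend on $\alpha$. It also holds if $T_{\alpha_0}$ is finite-dimensional and $P_0(\hat h-h)^2=o_P(1)$. Indeed, for an orthonormal basis $e_1,\dots,e_d$, the square of its left side is at most $P_0(\hat h-h)^2\sum_j(Ge_j)^2$.

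It remains to derive the bias condition (M2) from the geometry of the model. Given $\alpha$ and $\beta$, take any $\mu$ dominating $P_\alpha$ and $P_\beta$, let $s_\alpha$ and $s_\beta$ be the square roots of their densities, and let $\|\cdot\|_\mu$ be the $L_2(\mu)$ norm. Define

$$\delta(\alpha,\beta)=\inf_{v\in T_\alpha}\|s_\beta-s_\alpha-vs_\alpha\|_\mu,\qquad \kappa(\alpha,\beta)=\Big\|\frac{(s_\beta-s_\alpha)^2}{s_\alpha}\Big\|_\mu,$$

where $0/0=0$ and $a/0=\infty$ for $a>0$. Neither quantity depends on $\mu$. The first is the distance of $s_\beta$ from the tangent plane at $s_\alpha$. The conditions proposed in [3] are:

(N1) (i) $\hat\alpha$ is Hellinger consistent; (ii) $\kappa(\hat\alpha,\alpha_0)=o_P(n^{-1/2})$; (iii) $\delta(\alpha_0,\hat\alpha)=o_P(n^{-1/2})$.

(N2) The functions $h_\gamma(\cdot,\alpha)$ and $\Pi_0h_\gamma(\cdot,\alpha)$ are uniformly bounded, for $\gamma\in\Gamma$ and $\alpha$ in a Hellinger ball around $\alpha_0$.

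We keep (N1)(ii) and interchange the arguments in (N1)(iii):

(N1)(iii\*) $\delta(\hat\alpha,\alpha_0)=o_P(n^{-1/2})$.

PROPOSITION 3.1. *Under* (N1)(ii) *and* (N1)(iii\*),

$$\sup\{|D(f-\hat\Pi f)|:\sigma_{\hat\alpha}(f)\le1\}=o_P(1).\tag{3}$$

*In particular,* (M2) *holds whenever* $\sup_\gamma\sigma_{\hat\alpha}(\hat h)=O_P(1)$.

The proof is in the Appendix. The variance bound follows from (N1)(i) and the first half of (N2). Since (3) is uniform in $f$, it also gives the version of (M2) that is uniform in $\alpha$, over any range in which the variances are bounded.

3.3. *Power.* For completeness we include the local power statement, which rests, as in [3], on Le Cam's third lemma.

THEOREM 3.3. *Assume* (M0), *and let* $W_n=Z_n+o_P(1)$ *be either estimated process. Let* $\{R_t\}$ *be a path with* $R_0=P_0$, *differentiable in quadratic mean at* $0$ *with score* $g$. *Then, for fixed* $t$ *and under sampling from* $R_{t/\sqrt n}$,

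$$W_n\Rightarrow Z+tP_0(gQ_0h).$$

PROOF. Under $P_0$ the log likelihood ratio is $\Lambda_n=tGg-t^2P_0g^2/2+o_P(1)$, and the alternatives are contiguous ([9], Theorem 7.2 and Example 6.5). Marginal tightness and the multivariate central limit theorem show that $(W_n,\Lambda_n)$ converges weakly to a jointly Gaussian pair $(Z,\Lambda)$.

The third lemma ([10], Theorem 3.10.7) states that, given such joint convergence and contiguity, $W_n$ converges under the alternatives to the law $B\mapsto E\,1_B(Z)e^\Lambda$. This law is tight. Its finite-dimensional marginals are those of $Z$ shifted by $\operatorname{cov}(Z,\Lambda)=tP_0(gQ_0h)$, and they determine it. □

**4. Examples.** The first example shows that (N1)(iii\*) is available in the parametric settings for which [3] uses its lemma. The other two show that the printed conditions do not suffice.

4.1. *Regular parametric hypotheses.* Let $A\subset R^d$ be open, and let $\alpha\mapsto s_\alpha$ be continuously differentiable in $L_2(\mu)$, so that the components of the derivative $\dot s_\alpha$ span $s_\alpha T_\alpha$. A Taylor expansion at $\hat\alpha$ gives

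$$\delta(\hat\alpha,\alpha_0)\le|\hat\alpha-\alpha_0|\sup_\alpha\|\dot s_\alpha-\dot s_{\hat\alpha}\|,$$

where the norm is the operator norm and $\alpha$ runs over the segment from $\alpha_0$ to $\hat\alpha$. Hence (N1)(iii\*) holds for every $\sqrt n$-consistent estimate. If $\dot s$ is locally Lipschitz, it holds as soon as $\hat\alpha-\alpha_0=o_P(n^{-1/4})$.

Consider the Gaussian location-scale family, where we may take $P_0=\mathcal N(0,1)$. For $\alpha$ near $\alpha_0$, the first two $\alpha$-derivatives of $s_\alpha(x)$ are bounded by $Ce^{-x^2/5}$, while $s_\alpha^2(x)\ge ce^{-3x^2/5}$. So both $\delta(\alpha,\alpha_0)$ and $\kappa(\alpha,\alpha_0)$ are $O(|\alpha-\alpha_0|^2)$, and (3) holds for every estimate with error $o_P(n^{-1/4})$. Condition (N2) is unavailable here, since a nonzero projection is an unbounded polynomial.

4.2. *Condition* (M1) *does not suffice.* In both counterexamples $X=(U,V)\in\{-1,1\}^2$ and $A=(-1/2,1/2)$. Under $P_\alpha$ the coordinates are independent, with means $\alpha$ and $\varphi(\alpha)$. For continuously differentiable $\varphi$ with $|\varphi|<1$, the model is regular and $T_\alpha$ is spanned by

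$$\dot\ell_\alpha=\frac{U-\alpha}{1-\alpha^2}+\varphi'(\alpha)\,\frac{V-\varphi(\alpha)}{1-\varphi^2(\alpha)}.$$

The set $\Gamma$ is a single point, so (M0) holds in its universal form. Bars denote sample means, and an estimate falling outside $A$ is replaced by $0$.

First take $\varphi\equiv0$, $h(\cdot,0)=0$ and

$$h(\cdot,\alpha)=(U-\alpha)\cos(1/\alpha)+V\sin(1/\alpha),\qquad\alpha\ne0.$$

Let $\omega$ be the least solution in $[0,\pi)$ of $\bar U\cos\omega+\bar V\sin\omega=0$. Put $\hat\alpha=\bar U$ if $|\bar U|>n^{-1/4}$, and $\hat\alpha=1/(2\pi n+\omega)$ otherwise. This estimate is $\sqrt n$-consistent, and the printed conditions hold at every $\alpha_0$:

- For $\alpha\neq0$ we have $\Pi_\beta h(\cdot,\alpha)=(U-\beta)\cos(1/\alpha)$. So $\hat\Pi\hat h-\Pi_0\hat h$ is constant, which gives (M1).
- For every $f$, the function $Q_\alpha f$ is a linear combination of $V$ and $(U-\alpha)V$, and so has mean zero under the whole model. This gives (M2), even in its uniform version.
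- At $\alpha_0\ne0$, (M3) follows from continuity of $h$ in $\alpha$. At $\alpha_0=0$, with probability tending to one, $G(\hat h-h)=\sqrt n(\bar U\cos\omega+\bar V\sin\omega)=0$.

At $\alpha_0=0$, however, $Z_n=0$, whereas $\hat Z_n=\sqrt n\,\bar V\sin\omega$ with probability tending to one. Since $|\sin\omega|=|\bar U|/(\bar U^2+\bar V^2)^{1/2}$ unless both means vanish,

$$|\hat Z_n|\Rightarrow\frac{|\xi\eta|}{(\xi^2+\eta^2)^{1/2}},$$

where $\xi$ and $\eta$ are independent standard normal variables. Thus the printed Theorem 3.2 of [3] fails.

4.3. *Condition* (N1)(iii) *does not suffice.* Now take

$$\varphi(\alpha)=\alpha^2\sin(|\alpha|^{-1/2}),\qquad\varphi(0)=0,\qquad h(\cdot,\alpha)=V-\varphi(\alpha).$$

The function $\varphi$ is even, and for $\alpha>0$,

$$\varphi'(\alpha)=2\alpha\sin(\alpha^{-1/2})-\tfrac12\alpha^{1/2}\cos(\alpha^{-1/2}).$$

So $\varphi$ is continuously differentiable, with $\varphi'(0)=0$. Let

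$$\hat\alpha=\bar U+b_n,\qquad b_n=(2\pi\lceil n^{1/7}\rceil)^{-2}\asymp n^{-2/7}.$$

At every $\alpha_0$, both $\kappa(\alpha,\alpha_0)$ and $\delta(\alpha_0,\alpha)$ are $O(|\alpha-\alpha_0|^2)$. For $\kappa$ this is because $s_\alpha$ is Lipschitz and bounded below. For $\delta$ it follows from smoothness if $\alpha_0\neq0$, and from $s_\alpha=s_{\alpha_0}(1+\alpha U/2)+O(\alpha^2)$ if $\alpha_0=0$. Since $|\hat\alpha-\alpha_0|^2=O_P(n^{-4/7})$, (N1) holds. The sample space is finite, and $h(\cdot,\alpha)$ and $\Pi_\beta h(\cdot,\alpha)$ are bounded and continuous in $(\alpha,\beta)$. Hence (N2), (M1), (M1\*) and (M3) hold too.

Let $\alpha_0=0$. We have $\Pi_\alpha h(\cdot,\alpha)=\varphi'(\alpha)\dot\ell_\alpha/P_\alpha\dot\ell_\alpha^2$. As $\alpha\downarrow0$, $P_\alpha\dot\ell_\alpha^2\to1$ and $P_0\dot\ell_\alpha=-\alpha(1+o(1))$. Therefore

$$\begin{aligned}P_0Q_\alpha h(\cdot,\alpha)&=-\varphi(\alpha)+\alpha\varphi'(\alpha)(1+o(1))\\&=-\tfrac12\alpha^{3/2}\{\cos(\alpha^{-1/2})+o(1)\}.\end{aligned}$$

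Moreover, $\hat\alpha/b_n\to1$ in probability, and

$$\hat\alpha^{-1/2}=b_n^{-1/2}+O_P(b_n^{-3/2}n^{-1/2})=2\pi\lceil n^{1/7}\rceil+O_P(n^{-1/14}).$$

It follows that

$$\sqrt n\,P_0\hat Q\hat h=-\tfrac12\sqrt n\,b_n^{3/2}(1+o_P(1)),\qquad \sqrt n\,b_n^{3/2}\asymp n^{1/14}.$$

So (M2) fails, and $\hat Z_n=O_P(1)+\sqrt n\,P_0\hat Q\hat h$ tends to $-\infty$ in probability under the null hypothesis.

This contradicts the printed Lemma A.1 of [3]. The faulty step there is the formula $\hat\Pi f=s_{\hat\alpha}^{-1}\Pi_0(fs_{\hat\alpha})$, written with $\mu=P_0$. It treats $s_{\hat\alpha}T_{\hat\alpha}$ and $s_{\alpha_0}T_{\alpha_0}$ as the same subspace.

## APPENDIX

**Proof of Proposition 3.1.** The proposition is a special case of a deterministic inequality.

LEMMA A.1. *Let* $f\in L_2(P_\alpha)$, $r=Q_\alpha f$ *and* $w=s_\beta-s_\alpha$. *If* $\int|r|w^2\,d\mu<\infty$, *then*

$$|P_\beta r|\le2\sigma_\alpha(f)\,\delta(\alpha,\beta)+\int|r|w^2\,d\mu.\tag{A.1}$$

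*If* $\kappa(\alpha,\beta)<\infty$, *the integral is at most* $\sigma_\alpha(f)\kappa(\alpha,\beta)$.

PROOF. Since $s_\beta^2=s_\alpha^2+2s_\alpha w+w^2$, (1) gives, for every $v\in T_\alpha$,

$$P_\beta r=2\int rs_\alpha\,(w-vs_\alpha)\,d\mu+\int rw^2\,d\mu.$$

Also $\|rs_\alpha\|_\mu\le\sigma_\alpha(f)$ by (1). Apply the Cauchy–Schwarz inequality to the first integral and minimize over $v$. For the last assertion, apply it to the product of $|r|s_\alpha$ and $w^2/s_\alpha$. □

PROOF OF PROPOSITION 3.1. We have $D(f-\hat\Pi f)=-\sqrt n\,P_0\hat Qf$. By the lemma with $(\alpha,\beta)=(\hat\alpha,\alpha_0)$, the supremum in (3) is at most

$$\sqrt n\,\{2\delta(\hat\alpha,\alpha_0)+\kappa(\hat\alpha,\alpha_0)\}=o_P(1).\qquad\square$$

**Sharpness.** The following complement is not needed for the theorems. It shows that (N1)(iii\*) is necessary for (3), and identifies what the printed conditions do yield.

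PROPOSITION A.1. *Assume* (N1)(ii).

(a) *If* (3) *holds, so does* (N1)(iii\*).

(b) *Under* (N1) *and* (N2) *as printed,* (M2) *is equivalent to* $D(\hat\Pi\hat h-\Pi_0\hat h)=o_P(1)$.

PROOF. Work on the event $\kappa(\hat\alpha,\alpha_0)<\infty$, on which $P_0\ll\hat P$. Put $L=dP_0/d\hat P$ and $w=s_{\alpha_0}-s_{\hat\alpha}$.

(a) The identity $(L-1)s_{\hat\alpha}=2w+w^2/s_{\hat\alpha}$ shows that $L\in L_2(\hat P)$. Since $\hat Q$ is self-adjoint, $P_0\hat Qf=\hat P(f\hat QL)$. Hence the supremum in (3), divided by $\sqrt n$, equals

$$\|\hat QL\|_{L_2(\hat P)}=\inf_{v\in T_{\hat\alpha}}\|(L-1-v)s_{\hat\alpha}\|_\mu\ge2\delta(\hat\alpha,\alpha_0)-\kappa(\hat\alpha,\alpha_0).$$

(b) By (N1)(i) and (N2) there is a constant $M$ such that, with probability tending to one, $|Q_0\hat h|\le M$ and $\sigma_{\alpha_0}(\hat h)\le M$ for all $\gamma$. The Cauchy–Schwarz inequality gives $\int w^2\,d\mu\le\kappa(\hat\alpha,\alpha_0)$. So (A.1), now with $(\alpha,\beta)=(\alpha_0,\hat\alpha)$, yields

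$$|D(\hat h-\Pi_0\hat h)|=\sqrt n\,|\hat PQ_0\hat h|\le M\sqrt n\,\{2\delta(\alpha_0,\hat\alpha)+\kappa(\hat\alpha,\alpha_0)\}=o_P(1).$$

Subtracting this from the expression in (M2) proves the claim. □
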